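# Isometries of twin buildings with exceptional residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a condition on the diagram of a 2-spherical twin building which implies the local-to-global principle, and we show that it is also necessary if all panels have the same cardinality. This decides the principle for all irreducible 2-spherical split Kac–Moody groups of rank at least 3 over fields. Some of the twin buildings which satisfy it are not wall-connected.

## 1 Introduction

Tits' classification of spherical buildings [Ti74] rests on the fact that local isometries extend. In [Ti92] he conjectured the same for 2-spherical twin buildings. Let $E_k(c)$ be the union of the residues of rank at most $k$ containing a chamber $c$. We say that *the extension theorem holds for* a thick twin building $\Delta$ if every isometry
$$E_2(c_+)\cup\{c_-\}\to E_2(c'_+)\cup\{c'_-\}$$
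extends to an isometry $\Delta\to\Delta'$. Here $\Delta'$ is any thick twin building of the same type, and $(c_+,c_-)$, $(c'_+,c'_-)$ are pairs of opposite chambers.

Mühlherr and Ronan [MR95] proved this when no rank 2 residue is *exceptional*, that is, associated with $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$. Bischof and Mühlherr [BM23] proved it for wall-connected twin buildings, which include the 3-spherical and the irreducible affine ones of rank at least 3. Bischof [Bi25] then disproved the conjecture in type $(4,4,4)$ over $\mathbb F_2$. To our knowledge, this was the only type with a known counterexample.

In this paper we locate the boundary. Call an edge of the diagram *exceptional* if its residues are. Both nodes of an edge $B_2(2)$ or $G_2(3)$ are called *active*. In $G_2(2)$ only the node of the short root is active, and in ${}^2F_4(2)$ only the node with root groups of order 4. For $x\notin E\subseteq S$ we say that $x$ *has a tail off* $E$ if the component of $x$ in $S\setminus E$ is a path $x=u_1,\dots,u_n$ ($n\ge1$) with all labels 3, and none of $u_2,\dots,u_n$ is adjacent to a node of $E$. We call $\Delta$ *tame* if the following hold.

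- **(T1)** The nodes of an edge $\{s,t\}$ of type $B_2(2)$ or $G_2(3)$ have at most one common neighbour. If $r$ is one, then $m_{rs}=m_{rt}=3$ and $r$ has a tail off $\{s,t\}$.
- **(T2)** If $\{s,t\}$ has type $G_2(2)$ or ${}^2F_4(2)$ and $s$ is active, then $t$ has a tail off $\{s\}$.
- **(T3)** If $\{t,s\}$ and $\{s,r\}$ are distinct exceptional edges, then both have type $B_2(2)$, and no further exceptional edge contains $t$ or $r$. Moreover, $s$ is the only common neighbour of $t$ and $r$, and $s$ has a tail off $\{t,r\}$.

**Main result:** *Let $\Delta$ be a thick irreducible 2-spherical twin building of finite rank at least 3.*

*(A) If $\Delta$ is tame, then the extension theorem holds for $\Delta$.*

*(B) If $\Delta$ is not tame and all its panels have the same cardinality, then the extension theorem fails for $\Delta$.*

Thus the twin building of a split Kac–Moody group of such a type over a field satisfies the extension theorem if and only if it is tame. The 3-spherical and the affine twin buildings are tame. So are all twin buildings of type $(3,3,4)$, although they need not be wall-connected (Remark 3.6).

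**Corollary:** *Let $(W,S)$ be irreducible of finite rank at least 3, with $m_{st}\in\{2,3,4,6\}$ for $s\ne t$. The extension theorem holds for all thick twin buildings of type $(W,S)$ if and only if one of the following holds:*

- *the diagram is a path with one label 6 and all other labels 3;*
- *there is no label 6, and (T1) and (T3) hold when every edge labelled 4 is regarded as $B_2(2)$.*

*In rank 3 it fails precisely for $(2,4,6)$, $(2,6,6)$, $(3,3,6)$ and the triangles with at least two labels $\ge4$.*

We do not prove (B) when the panels have different cardinalities. For such buildings the necessity of tameness remains open.

### Content of the paper

Section 2 collects known results. In Section 3 we prove (A). We refine the construction of Bischof, Chosson and Mühlherr [BCM] and then use dominance of roots in the sense of [BrH93]. Section 4 is about roots of Kac–Moody groups; its last lemma is of the kind proved for cube complexes in [CS11]. In Section 5 we construct new twin buildings from a combinatorial certificate, and Section 6 provides a certificate for every diagram in (B).

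Two ideas in Section 5 are borrowed. Characters of exceptional rank 2 groups were used to study the finite generation of $U_+$ by Schrecengost [Sc20]. Altering the commutators of distant root groups is the idea of Bischof's blueprints [Bi24, Bi25]. We replace his faithfulness theorem by the developability of a non-positively curved complex of groups.

## 2 Preliminaries

### Coxeter systems

**2.1 Convention.** The system $(W,S)$ is irreducible and 2-spherical of finite rank at least 3. All buildings are thick. Undefined notation is that of [AB08, BM23].

Roots are half-spaces of $W$, and a root is positive if it contains $1$. We write $\Phi_K$ for the roots of $\langle K\rangle$. We put $\Phi(x,y)=\{a\in\Phi\mid x\in a,\ y\notin a\}$ and call the elements of $\Phi(w)=\Phi(1,w)$ the *inversions* of $w$. A *descent* is a right descent unless stated otherwise.

Two roots *cross* if their reflections are distinct and generate a finite group. They are *nested* if one contains the other. A wall *meets* a set if it separates two of its chambers.

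### Isometries

Let $A(x,y)$ be the twin apartment containing the opposite chambers $x,y$. Let $E(X)$ be the union of the spherical residues meeting $X$. Pairs of opposite chambers form a chamber system $\mathrm{Opp}(\Delta)$, with componentwise $s$-adjacency. A *germ* at such a pair $(x,y)$ is an isometry $E_2(x)\cup E_2(y)\to E_2(x')\cup E_2(y')$, where $x',y'$ are opposite in $\Delta'$. Isometries commute with projections [Ro00, (4.4)].

**2.2 Theorem.**

(a) *An automorphism of $\Delta$ fixing $E_1(c_+)\cup\{c_-\}$ pointwise, with $c_\pm$ opposite, is trivial* [Ro00, (3.2)].

(b) *An isometry $E_2(x)\cup\{y\}\to E_2(x')\cup\{y'\}$ extends to a unique germ. It also extends to an isometry $\mathcal C_+\cup E_2(y)\to\mathcal C'_+\cup E_2(y')$ if $x\in\mathcal C_+$, and likewise for the other sign* [BCM].

(c) *A germ determines a unique germ at each adjacent pair which agrees with it on the common domain. This transport is invariant under 2-homotopy of galleries in $\mathrm{Opp}(\Delta)$* [BCM, §4].

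(d) *Isometries $E_2(x)\to E_2(x')$, given for all $x$ in one half and agreeing on overlaps for adjacent chambers, glue to an isometry between the halves* [BCM, §4].

(e) *If $\varphi_+:\mathcal C_+\to\mathcal C_+'$ is an isometry and $\varphi_+(y^{\rm op})\subseteq y'^{\,\rm op}$, then $y\mapsto y'$ extends it to an isometry* [Ro00, (7.4)]. *There is at most one such $y'$* [MR95, 4.10].

**2.3 Lemma.** *Two isometries of a half which agree on an apartment $\Sigma$ and on $E_1(x)$ for some $x\in\Sigma$ agree on $E(\Sigma)$.*

*Proof.* By [Ti74, 4.1.1] they agree on each spherical residue containing $x$. Hence they agree on $E_1(x')$ for the neighbours $x'$ of $x$ in $\Sigma$, and we use induction. ∎

### Exceptional polygons

The residues of type $\{s,t\}$ are pairwise isomorphic [AB08, 5.157]. They are Moufang polygons if $m_{st}\ge3$ [Ro00, (8.3)]. Let $U$ be the group generated by the positive root groups of such a polygon. The *critical pair* is $\{t\alpha_s,s\alpha_t\}$ for $B_2(2)$ and $G_2(3)$. For $G_2(2)$ with $s$ active it is $\{t\alpha_s,st\alpha_s\}$.

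**2.4 Lemma.** (a) *If the polygon is not exceptional, then $U=\langle U_{\alpha_s},U_{\alpha_t}\rangle$.*

(b) *If it is exceptional and $s$ is active, then $U=\langle U_{\alpha_s},U_{\alpha_t},U_{t\alpha_s}\rangle$.*

(c) *For $B_2(2)$, $G_2(2)$ and $G_2(3)$, some homomorphism from $U$ to the ground field is non-trivial on precisely the two root groups of the critical pair.*

*Proof.* Part (a) is [AVM99]. In the three cases of (c), abelianising the Chevalley relations identifies the two root groups of the critical pair, kills the other non-simple root groups, and imposes nothing else. As $U$ is nilpotent, (b) follows as well.

For ${}^2F_4(2)$ the group in (a) has index 2 [AVM99]. The non-trivial homomorphism $\epsilon:{}^2F_4(2)\to\mathbb F_2$ kills all involutions [Atlas], so it is non-trivial on the root groups of order 4. Let $\rho:U\to U_{\alpha_s}$ be the retraction. Then $\epsilon+\epsilon\rho$ kills $U_{\alpha_s}$ and $U_{\alpha_t}$ but not $U_{t\alpha_s}$. ∎

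## 3 Tame twin buildings

### Spherical residues

**3.1 Proposition.** *Every isometry $E_2(c_+)\cup\{c_-\}\to E_2(c'_+)\cup\{c'_-\}$ extends to an isometry $\mathcal C_+\cup E(c_-)\to\mathcal C'_+\cup E(c'_-)$.*

*Proof.* Let $\varphi$ be a germ at $(x,y)$ and put $A=A(x,y)$. Extend $\varphi$ to isometries $\theta_+$ on $\mathcal C_+\cup E_2(y)$ and $\theta_-$ on $\mathcal C_-\cup E_2(x)$. They map the halves of $A$ onto those of $A(\varphi x,\varphi y)$. Let $\varphi_A$ be the map which is $\theta_\pm$ on $E(A_\pm)$. By Lemma 2.3 it does not depend on the choice of $\theta_\pm$, and it does not change if $\varphi$ is transported inside $A$.

Transport $\varphi$ to a germ $\psi$ at an adjacent pair $(x,y_1)$, and put $B=A(x,y_1)$. Both $\theta_+$ and $\theta_-$ agree with $\psi$ on $E_2(x)\cup\{y_1\}$, so they also compute $\psi_B$. Hence
$$\varphi_A=\psi_B\ \text{ on }E(z)\text{ for all }z\in A\cap B.\tag{1}$$
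The same holds with the signs interchanged.

As in [BCM], let $\pi(x)$, for $x\in\mathcal C_+$, be the chamber of $A_-(c_+,c_-)$ with $\delta_-(c_-,\pi(x))=\delta_*(c_-,x)$. Then $x$ and $\pi(x)$ are opposite, and $A^x:=A(x,\pi(x))$ contains $c_-$. The pairs $(x,\pi(x))$ form a copy of the simply 2-connected chamber system $\mathcal C_+$. Transporting the given germ, we obtain germs $\varphi^x$ at these pairs, which glue to an isometry $\varphi_+:\mathcal C_+\to\mathcal C'_+$.

We claim that the restriction $\psi$ of $\varphi^x_{A^x}$ to $E(c_-)$ is independent of $x$. Let $x,x_1$ be distinct chambers of a panel $P$. If $\pi(x)=\pi(x_1)$, apply (1). Otherwise we may assume that $x_1=\operatorname{proj}_Pc_-$, which lies in $A^x$. Transport inside $A^x$ to the pair containing $x_1$, and then apply (1). This proves the claim.

In particular $\varphi_+(c_-^{\rm op})\subseteq c_-'^{\,\rm op}$. By 2.2(e) and Lemma 2.3, $\varphi_+$ agrees with $\varphi^x_{A^x}$ on $E(x)$ for each $x\in c_-^{\rm op}$.

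Let $K$ be spherical. The projections between the opposite residues $R_K(x)$ and $R_K(c_-)$, and between their images, turn $\varphi_+$ into an isometry on $R_K(c_-)$. It agrees with $\psi$ on the chambers of $E_1(c_-)$ and of $A^x$ in that residue, hence everywhere. So $\varphi_+\cup\psi$ preserves opposition between the two residues. A chamber opposite some $y\in R_K(c_-)$ lies in $R_K(x)$ for some $x\in c_-^{\rm op}$. Thus 2.2(e) applies to $y\mapsto\psi(y)$. ∎

### Automorphisms preserving a codistance

Fix $y\in\mathcal C_-$ and $s_0\in S$. Let $f$ be an automorphism of $\Delta_+$ which preserves the codistance from every chamber of $R_K(y)$, for every spherical $K\ni s_0$. Let $F$ be the set of fixed chambers of $f$ in $y^{\rm op}$.

For $x\in F$, the map $f$ fixes $A_+(x,y)$ pointwise. It also fixes $E_1(x)$ pointwise, by projection. Hence it fixes $E(A_+(x,y))$ pointwise.

For $x\in y^{\rm op}$ identify both halves of $A(x,y)$ with $W$, so that $x$ and $y$ correspond to $1$. A positive root $\beta$ defines the twin root consisting of $\beta$ in the negative half and $-\beta$ in the positive half. Write $x\sim_\beta x'$ if $A(x,y)$ and $A(x',y)$ share this twin root. Let $\mathcal H$ be the set of $\beta\in\Phi_+$ for which $F$ is a union of $\sim_\beta$-classes.

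We recall that a twin root, together with a chamber outside it in one of its boundary panels, lies in a unique twin apartment [AB08, 5.198].

**3.2 Lemma.** (a) *If $\mathcal H=\Phi_+$ and $F\ne\emptyset$, then $f=1$.*

(b) *Let $\beta\in\Phi_+$. If each positive root $\gamma\subsetneq\beta$ lies in $\Phi_K$ for some spherical $K\ni s_0$, then $\beta\in\mathcal H$.*

(c) *Let $w$ have no descent in $I=\{s,t\}$, where $m_{st}\ge3$. If the root groups $U_a$ with $a\in\Phi_I\cap\Phi_+$ and $wa\in\mathcal H$ generate $U$, then $w(\Phi_I\cap\Phi_+)\subseteq\mathcal H$.*

*Proof.* (a) For $z\in\mathcal C_+$ put $O(z)=\{x\in y^{\rm op}\mid z\in A(x,y)\}\neq\emptyset$. If $z=\operatorname{proj}_Py$ for a panel $P$, then $O(z)$ is the union of the $O(z')$ with $z'\in P\setminus\{z\}$. Any two of these sets contain $\sim_\beta$-related chambers, where $\beta$ is the root whose wall contains $P$. By induction on $\ell_*(y,z)$, each $O(z)$ lies in $F$ or is disjoint from it. As $\Delta_+$ is connected, $F=y^{\rm op}$. The apartments $A_+(x,y)$ cover $\mathcal C_+$, so $f=1$.

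(b) Suppose that $x\in F$, $x'\sim_\beta x$ and $x'\notin F$. The fixed chambers of $A_+(x',y)$ form a convex set $C$, which contains $-\beta$ and its neighbours. The first step of a minimal gallery from $C$ to $x'$ passes through a panel $P$ which is stabilised but not fixed pointwise. By convexity, its wall belongs to a positive root $\gamma\subsetneq\beta$. By hypothesis this wall also contains a panel $P'\subseteq R_K(y)$, for a spherical $K\ni s_0$. The panels $P$ and $P'$ are parallel, so $f$ fixes $P$ pointwise. This is a contradiction.

(c) In $A(x,y)$ let $q$ be the negative chamber $w$ and let $p$ be the positive chamber $wr_I$. Every twin apartment containing $p$ and $q$ contains $y$. These twin apartments correspond to the chambers opposite $p$ in $R_I(p)$, hence to the elements of $U$. Under this correspondence the $\sim_{wa}$-classes are the cosets $uU_a$. The claim follows. ∎

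**3.3 Lemma.** *Let $u_1,\dots,u_n$ be a tail off $E$. If $u_1$ is the only descent of $w$, and $wu_1$ has no descent in $E$, then $w=u_k\cdots u_1$ for some $k$.*

*Proof.* Suppose that $w=w'u_k\cdots u_1$ with lengths adding, and let $r$ be a descent of $w'$. If $r\in E$, then $r$ is a descent of $wu_1$. If $r=u_j$ with $j<k$, then $u_{j+1}$ is a descent of $w$. Any other $r\neq u_{k+1}$ commutes with $u_1,\dots,u_k$ and is a descent of $w$. Hence $r=u_{k+1}$, and we use induction. ∎

**3.4 Proposition.** *If $\Delta$ is tame, then $\mathcal H=\Phi_+$.*

*Proof.* Suppose not. Let $Y$ be the set of pairs $(w,s)$ with $w\alpha_s\in\Phi_+\setminus\mathcal H$ and $\ell(w)$ as small as possible. By 3.2(b) we have $w\neq1$.

Let $t$ be a descent of $w$, and let $v$ be the shortest element of $w\langle s,t\rangle$. By minimality $v\alpha_s,v\alpha_t\in\mathcal H$. Now 2.4, 3.2(c) and minimality give the following rule.

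$(*)$ *If $(w,s)\in Y$ and $t$ is a descent of $w$, then $\{s,t\}$ is exceptional and $v=wt$ has no descent in $\{s,t\}$. Moreover, $(vb,a)\in Y$ whenever $\{a,b\}=\{s,t\}$ and $a$ is active.*

So we may take $(vt,s)\in Y$ with $s$ active. Put $\beta=vt\alpha_s$. A positive root $\gamma\subsetneq\beta$ is an inversion of $vt$ which does not cross $\beta$. We show that 3.2(b) applies to $\beta$, which is a contradiction. This is clear if $v=1$, so let $v\neq1$.

*Case 1: $\{s,t\}$ has type $G_2(2)$ or ${}^2F_4(2)$.* By (T3) and $(*)$, $t$ is the only descent of $vt$. By (T2) and Lemma 3.3, $vt=u_k\cdots u_1$ with $u_1=t$. Each inversion $\gamma$ of this element satisfies $-(vt)^{-1}\gamma=u_j\cdots u_2\alpha_t$ for some $j$. As $u_2,\dots,u_j$ commute with $s$, the root $\gamma$ crosses $\beta$.

In the remaining cases both $(vt,s)$ and $(vs,t)$ lie in $Y$. By $(*)$, a descent of $v$ which commutes with one of $s,t$ forms an exceptional edge with the other.

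*Case 2: $\{s,t\}$ has two active nodes and meets no other exceptional edge.* The only descent of $v$ is then the common neighbour $r$ of (T1). If $s$ were a descent of $vr$, then $vs$ would end in $srs=rsr$, contradicting $(*)$ for $(vs,t)$. The same applies to $t$. By Lemma 3.3, $v$ lies in the group generated by the tail of $r$. Since $v\alpha_t$ crosses $\beta$, each $\gamma$ is a root of that tail. The tail together with $s_0$ is spherical.

*Case 3: $\{t,s\}$ and $\{s,r\}$ are as in (T3).* Here we may have interchanged $s$ and $t$. By (T1) and (T3), these two nodes have no common neighbour. So $r$ is the only descent of $v$, say $v=v_1r$. By $(*)$ the pairs
$$(v_1rt,s),\qquad(v_1rs,t),\qquad(v_1ts,r)$$
lie in $Y$. Neither $r$ nor $t$ is a descent of $v_1$. By (T3), any other node $u\neq s$ commutes with two of $r,s,t$ and forms no exceptional edge with the third. So $u$ is not a descent of $v_1$, by $(*)$.

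Hence $v_1=1$, or $s$ is the only descent of $v_1$. In the latter case $r$ is not a descent of $v_1s$, since otherwise $v_1rs$ would end in $rsrs$ and have the descent $r$. The same applies to $t$. By Lemma 3.3, $v_1$ lies in the group generated by the tail of $s$. Both $v_1\alpha_r$ and $v_1\alpha_t$ cross $\beta$, and the tail together with $s_0$ is spherical. ∎

### Extending isometries

**3.5 Theorem.** *The extension theorem holds for tame twin buildings, and the extension is unique.*

*Proof.* Extend the given isometry by Proposition 3.1, and let $\varphi_+$ be its restriction to $\mathcal C_+$. Suppose that $\varphi_+$ extends to $\mathcal C_+\cup E(y)$, and let $y_1$ be $s_0$-adjacent to $y$.

Choose $x$ opposite both $y$ and $y_1$. Apply Proposition 3.1 to the restriction to $E_2(x)\cup\{y_1\}$. This gives an isometry on $\mathcal C_+\cup E(y_1)$, whose positive part we call $\varphi_+'$. By Lemma 2.3, $\varphi_+$ and $\varphi'_+$ agree on $E(x)$. By projection, the two extensions therefore agree on $R_K(y)$ for all spherical $K\ni s_0$.

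So 3.2(a) and 3.4 apply to $f=\varphi_+^{-1}\varphi'_+$ and give $\varphi'_+=\varphi_+$. By induction, $\varphi_+$ extends to $\mathcal C_+\cup E(y)$ for every $y\in\mathcal C_-$. These extensions glue by 2.2(d) and (e). Uniqueness follows from 2.2(a). ∎

**3.6 Remark.** Consider a Kac–Moody group of type $(3,3,4)$ over $\mathbb F_2$, with $m_{st}=4$ and third node $r$. Compose the retraction $U_+\to U$ with the character of 2.4(c). The result is non-trivial. It kills every $U_\beta$ for which $r_\beta r$ has finite order, because neither root of the critical pair crosses $\alpha_r$. By the criterion in [BM23, §6], this tame twin building is not wall-connected.

## 4 Roots of Kac–Moody groups

From now on $G$ is a simply connected split Kac–Moody group over $\mathbb F_q$, $q\in\{2,3\}$, with Weyl group $W$, torus $H$ and monomial subgroup $N$ [Ti87]. We also view roots as vectors in the root lattice $Q$, and put
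$$\kappa(a,b)=\min\{\langle a,b^\vee\rangle,\langle b,a^\vee\rangle\}.$$
The two pairings have the same sign. Roots $a\neq\pm b$ cross if and only if the product of the pairings is at most 3. Otherwise they are nested if the pairings are positive.

The root groups $U_a$ with $a\in\Phi(x,y)$ generate a finite $q$-group $U_{x,y}$. It is their product, with uniqueness, in the order of a minimal gallery or its reverse. It is presented by the relations in the root groups and the commutator relations. The commutator of $U_a$ and $U_b$ involves only roots $ia+jb$ with $i,j\ge1$.

**4.1 Lemma.** *If $\langle a,b^\vee\rangle\ge0$ and $c=ia+jb$ is a root with $i,j\ge1$, then $i=j=\langle a,c^\vee\rangle=\langle b,c^\vee\rangle=1$. If $a\subsetneq b$, then $a\subsetneq c\subsetneq b$ and $\langle c,a^\vee\rangle\ge4$.*

*Proof.* Both $\langle c,a^\vee\rangle$ and $\langle c,b^\vee\rangle$ are positive, and $2=i\langle a,c^\vee\rangle+j\langle b,c^\vee\rangle$. For the second assertion use $a\cap b\subseteq c\subseteq a\cup b$. ∎

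**4.2 Lemma.** *Let $a\subseteq b\subseteq c$ be roots.*

(a) *All $W$-conjugates of $\langle a,b^\vee\rangle b-2a$ and of $2b-\langle b,a^\vee\rangle a$ have non-negative coefficients.*

(b) *We have $\kappa(a,c)\ge\frac12\kappa(a,b)\kappa(b,c)$.*

*Proof.* We may assume that the roots are distinct. Each vector in (a) is a non-negative combination of $-a$ and $b$, and pairs non-positively with both coroots. So it is a non-negative combination of $-da$ and $db$ for every $d\in\langle r_a,r_b\rangle$. Every chamber lies in some $d(-a\cap b)$, which proves (a).

Put $v=\langle a,b^\vee\rangle b-2a$ and $u=2c^\vee-\langle b,c^\vee\rangle b^\vee$. A conjugate of $v$ of minimal height pairs non-positively with all simple coroots. By the dual of (a), it follows that
$$0\ge\langle v,u\rangle=2\langle a,b^\vee\rangle\langle b,c^\vee\rangle-4\langle a,c^\vee\rangle.$$
Together with the dual inequality this gives (b). ∎

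Write $a\ll b$ if $a\subseteq b$, no wall crosses both, and $\kappa(a,b)\ge8$. A wall which meets $a$ then bounds a root contained in $b$. By 4.2(b), $a'\subseteq a\ll b\subseteq b'$ implies $\kappa(a',b')\ge2$.

**4.3 Lemma.** *Assume that there are roots $b\subsetneq a$ with $\kappa(a,b)\ge3$.*

(a) *For all roots $k,\eta$ there is $w\in W$ with $w\eta\ll k$.*

(b) *For $1\neq w\in W$, every root contains a root $k$ with $k\cap wk=\emptyset$.*

(c) *The stabiliser in $W$ of a pair $k\ll k'$ is finite.*

*Proof.* By irreducibility, each $W$-orbit of roots spans $Q\otimes\mathbb Q$. So does the set of roots not orthogonal to a given root. The same holds for coroots.

Let $(a,b)$ be any pair as in the hypothesis, and put $h=r_br_a$. On the plane spanned by $a,b$ it has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and the roots $h^ib$ form a descending chain. If $\eta$ is not orthogonal to this plane, then $\langle h^i\eta,b^\vee\rangle$ is a non-zero integer sequence $A\lambda^i+B\lambda^{-i}$. Hence $A\ne0$, and likewise for the dual pairing. The roots $h^{-i}b$ exhaust $W$, so one of $\pm h^i\eta$ is contained in $b$ for large $i$, and $\kappa(\pm h^i\eta,b)\to\infty$.

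It follows that every root can play the role of $a$, and that the roots contained in any given root span $Q\otimes\mathbb Q$. Moreover, a root crossing $a$ and $h^ib$, for $i$ large, is orthogonal to $a$ and $b$. Indeed, its pairings with the chain in between lie in $[-3,3]$, so they are periodic and therefore zero.

(a) Take $a=k$. Choose $b$ so that the span $L$ of the roots crossing both $a$ and $b$ has minimal dimension. Shrinking $b$ does not change $L$. By the above, $L$ is orthogonal to all roots contained in $b$ with $\kappa(a,\cdot)\ge3$. These span, so $L=0$. Finally, move a conjugate of $\eta$ deep into $b$ as above.

(b) If $\theta$ and $\theta'$ cross, then $\theta\cap\theta'$ contains a root. To see this, take a root $\ll\theta$ and move it by $\langle r_\theta,r_{\theta'}\rangle$. Hence the given root contains three pairwise disjoint roots $\theta_i$. By the spanning property we may assume that $w\theta_i\neq\theta_i$.

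At most one of them satisfies $w\theta_i\subsetneq\theta_i$, since the roots $w^{-n}\theta_i$ then exhaust $W$. Likewise, at most one satisfies $w\theta_i\supsetneq\theta_i$. For a remaining one, $\theta_i\cap-w\theta_i$ contains a root $k$, and $k\cap wk=\emptyset$.

(c) Consider the pairs $(x,y)\in k\times(-k')$ at minimal distance $n$. For two such pairs, no wall separates both $x$ from $x'$ and $y$ from $y'$. So $x$ and $x'$ have distance at most $2n$. The stabiliser thus preserves a finite set of chambers. ∎

## 5 Twisted twin buildings

### Certificates

A *rank 2 system* is a set $D=d\Phi_{\{s,t\}}$, where $d$ has no descent in $\{s,t\}$. Its simple roots and its critical pair are the images under $d$ of those of $\{s,t\}$.

A set $X\subseteq\Phi_+$ is *closed* if two conditions hold. No element of $X$ is a sum of two nested positive roots. For each $D$, the elements of $X$ which are non-simple in $D$ form the empty set or the critical pair of $D$.

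A positive root $\delta$ is *free* if $\kappa(-\delta,\beta)\ge2$ for all $\beta\in X$. In this case $-\delta\subsetneq\beta$.

**5.1 Definition.** A *certificate* consists of a closed set $X$ containing the critical pair of some $D=d\Phi_{\{s,t\}}$, an element $g\in W$ and a root $\beta_0\in X$ such that the following hold.

- **(C1)** All inversions of $g$ are free.
- **(C2)** The root $g\beta_0$ is negative, and $\kappa(\beta_0,g\beta_0)\ge3$.
- **(C3)** If $q=3$, the critical pairs in $X$ are the edges of a tree on $X$, and the highest root $\gamma$ of $D$ satisfies $\langle\gamma,\delta^\vee\rangle\ge2$ for all $\delta\in\Phi(d)$.

We fix a certificate. By (C2), Lemma 4.3 is available.

**5.2 Lemma.** *There is a root $h_0$ such that every inversion of every chamber of $h_0$ is free.*

*Proof.* Put $\gamma_i=g^i\beta_0$. This is a descending chain with $\kappa(\gamma_i,\gamma_{i+n})\ge2(3/2)^n$, and $-\gamma_1$ is free. By 4.2(b), the roots $g^j\delta$ with $j\ge0$ and $\delta\in\Phi(g)$ are free. So all inversions of $g^i$ are free for $i\geq0$. Also by 4.2(b), there is $n\ge1$ such that $-a$ is free for every root $a\subseteq\gamma_n$.

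Let $M>n+7^{|S|}+|S|$. A non-free positive root $\delta$ whose wall meets $\gamma_M$ crosses $\gamma_n,\dots,\gamma_M$. The integers $\langle\delta,\gamma_i^\vee\rangle$ satisfy an invertible linear recurrence of order $|S|$, and lie in $[-3,3]$ for $n\le i\le M$. So they are periodic, with period dividing $m=(7^{|S|})!$. Thus $\delta$ lies in
$$\Pi=\{\delta\in\Phi\mid\langle\delta,\gamma_{mi}^\vee\rangle\text{ is independent of }i\in\mathbb Z\}.$$

The set $\Pi$ is invariant under $g^m$ and under the group $W_\Pi$ generated by its reflections. Each of its roots crosses $\gamma_0$, since otherwise its pairings would be unbounded by 4.2(b). So a root $a\ll\gamma_0$ lies in a single $W_\Pi$-chamber. Choose $w\in W_\Pi$ such that $wa$ lies in the $W_\Pi$-chamber of $1$.

Since $wa-a$ is in the span of $\Pi$, we have $\langle wa,\gamma_{-mi}^\vee\rangle\to\infty$ as $i\to\infty$. Hence $wa\subseteq\gamma_j$ for some $j\in\mathbb Z$. For large $i$, the root $h_0=g^{mi}wa$ and the chamber $g^{mi}$ both lie in $\gamma_M$, and in the same $W_\Pi$-chamber. So only free walls separate them. ∎

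By 2.4(c), closedness and (C3), there are homomorphisms $U_a\to\mathbb F_q$, non-trivial precisely for $a\in X$, which kill the right-hand side of every commutator relation between positive roots. Denote this family by $\chi$.

**5.3 Lemma.** *If $x\in h_0$, then $\chi$ defines a character of $U_{x,y}$ for every $y$.*

*Proof.* Suppose that $\beta\in X$ occurs in the relation for $a,b\in\Phi(x,y)$, with $a$ negative. Then $-a$ is an inversion of $x$, hence free. So $a$ and $\beta$ are nested, and then so are $a$ and $b$. Lemma 4.1 gives $\langle a,\beta^\vee\rangle=1$, contradicting freeness. ∎

### A central element

Let $w_0$ be the longest element of the reflection group $W_D$ of $D$. It acts on $D$ as $-1$. No root of $D$ is free, so $h_0$ is contained in all positive roots of $D$. Choose roots $h_7\ll h_6\ll\dots\ll h_0$, and put
$$\bar h_i=w_0h_i,\qquad \Psi_i=\{a\in\Phi\mid h_i\subseteq a\subseteq-\bar h_i\}.$$
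Each $\Psi_i$ is finite and closed under taking positive combinations which are roots. Let $U_i$ be the group generated by its root groups.

**5.4 Lemma.** *There is $z\in U_2$ of order $q$ which lies in the centre and in the commutator subgroup of $U_{x,y}$ for all $x\in h_6$, $y\in\bar h_6$. If $q=3$, we can take $z\in U_\gamma$.*

*Proof.* Let $q=3$ and $1\ne z\in U_\gamma$. Then $z$ is central in the unipotent group of $D$, and lies in its commutator subgroup. We have $2\gamma=3\beta+\beta'$, where $\{\beta,\beta'\}$ is the critical pair. By Lemma 5.2, (C3) and the symmetry $-w_0$, it follows that $\langle\gamma,c^\vee\rangle\ge2$ for all $c\in\Phi(x,y)\setminus D$. By Lemma 4.1, $z$ commutes with the root groups of these roots.

Let $q=2$, and let $\alpha$ be a simple root of $D$. The roots of $\Psi_6$ lying in $\alpha+\mathbb N_0\Psi_6$ generate a normal subgroup of $U_6$. It contains a non-trivial commutator from $D$. Hence it contains an involution $z\in Z(U_6)\cap[U_6,U_6]$.

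Let $a$ be one of these roots. If $h_2\not\subseteq a$, then $a\subseteq h_1\ll h_0\subseteq\alpha$, so $\kappa(a,\alpha)\ge2$. By 4.2(a), the height of $a$ with respect to a chamber of $h_6$ is at most that of $\alpha$. This is impossible, because all roots of $\Psi_6$ are positive for that chamber. By symmetry $a\in\Psi_2$, so $z\in U_2$.

Now let $b\in\Phi(x,y)\setminus\Psi_6$. By symmetry we may assume that its wall meets $h_6$, so that $b\subseteq h_5$. Let $a\in\Psi_2$. A root $c$ between $b$ and $a$ either contains $h_4$ or is contained in $h_3$. So $\kappa(b,c)\ge2$ or $\kappa(c,a)\ge2$. By Lemma 4.1, $U_b$ centralises $U_a$. ∎

### The cocycle

Put $h_+=\bar h_7$. By 4.3(a) there is $w_+\in W$ with $w_+(-h_0)\subseteq h_+$. Put $X_+=w_+X$, and fix $\beta\in X_+$. By 4.3(c), the set
$$F=\{w\in W\mid h_7\subseteq-w\bar h_6\subseteq-w\bar h_7\subseteq\beta\}$$
is finite. By 4.3(b) there is a root $h_-\subseteq h_7$ with $h_-\cap wh_-=\emptyset$ for all $1\ne w\in F$. Choose $w_-$ with $w_-(-h_0)\subseteq h_-$, and put $X_-=-w_-X$.

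Conjugating $\chi$ by elements of $N$, and applying the Chevalley involution for $X_-$, we obtain families $\chi_\pm$ supported on $X_\pm$. By Lemma 5.3, both are characters of $U_{x,y}$ whenever $x\in h_-$ and $y\in h_+$.

We need the map $(u,v)\mapsto z^{\chi_-(u)\chi_+(v)}$ to be $H$-equivariant. For $q=2$ the torus is trivial. For $q=3$ we make the choices as follows.

The roots of $X$ are congruent modulo $2Q$ to a root $\beta_1\in D$. Modulo $2Q$ the roots of $D$ form three classes with sum zero, and $W_D$ permutes them transitively. So there are $d_\pm\in W_D\setminus\{1,w_0\}$ with $d_+\beta_1+d_-\beta_1\equiv\gamma$. We have $h_\pm\subseteq-d_\pm h_0$. Hence, if $e_\pm\in W$ maps $-d_\pm h_0$ into $h_\pm$, so do its positive powers. Take $w_\pm=e_\pm^nd_\pm$, where $e_\pm^n$ is trivial on $Q/2Q$. Since $H$ acts on root groups by signs, this gives the equivariance.

Call $w\in W$ *active* for $(x,y)$ if $x\in wh_-$ and $y\in wh_+$. Then $-w\bar h_6$ and $-w\bar h_7$ lie in $\Phi(x,y)$. By 4.3(c), only finitely many $w$ are active. For $u,v\in U_{x,y}$ put
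$$\omega(u,v)=\prod_{w\text{ active}}z_w^{\chi_{-,w}(u)\chi_{+,w}(v)},\qquad u*v=uv\,\omega(u,v).$$
The subscript $w$ denotes conjugation by a lift of $w$ to $N$, and each factor is independent of the lift.

The map $\omega$ is bimultiplicative. Its values are central and lie in the commutator subgroup, where all characters vanish. So $*$ is a group law. It is $N$-equivariant, and it agrees with the old law on each root group.

If $w$ is not active for $(x,y)$, then $\Phi(x,y)$ misses $wX_-$ or $wX_+$. Therefore $*$ is compatible with inclusions $\Phi(x',y')\subseteq\Phi(x,y)$.

**5.5 Lemma.** *The map $\omega$ is non-trivial for some $(x,y)$.*

*Proof.* Take $\alpha\in X_-$, $x\in\alpha$ and $y\notin\beta$. Evaluate $\omega$ on non-trivial elements of $U_\alpha$ and $U_\beta$. The factor for $w=1$ is $z^{\pm1}$.

If $w\ne1$ contributes, then $\alpha\subseteq h_-\cap wh_-$, so $w\notin F$. Since $\alpha\subseteq-w\bar h_6\subseteq-w\bar h_7\subseteq\beta$, the wall of $w\bar h_6$ meets $h_7$. Hence $-w\bar h_6\subseteq h_6$, and $z_w$ involves only roots contained in $h_6$. These roots of $\Phi(x,y)$ generate a subgroup which meets $U_2$ trivially. So the product is non-trivial. ∎

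### The construction

Let $\Delta(G)$ be the twin building of $G$.

**5.6 Theorem.** *If there is a certificate, then the extension theorem fails for $\Delta(G)$.*

*Proof. Step 1: a complex of groups.* Let $\mathcal P$ be the poset of spherical residues $\sigma=R_+\times R_-$ of the product of the two halves. Its Davis realisation is CAT(0) [Da98]. Identify both halves of the standard twin apartment with $W$, so that opposite chambers correspond, and let $\mathcal P_0$ consist of the $\sigma$ meeting $W\times W$.

We have $G\backslash\mathcal P=N\backslash\mathcal P_0=:\mathcal Y$. So the complex of groups of the action [BH99, III.$\mathcal C$.2] can be formed with representatives in $\mathcal P_0$ and conjugating elements in $N$. Its local groups are the stabilisers $G_\sigma$.

Call $\sigma\in\mathcal P_0$ *twisted* if some $w$ is active for a pair in $\sigma\cap(W\times W)$. Then every wall of $R_+$ bounds a root contained in $wh_6$, and every wall of $R_-$ bounds a root contained in $w\bar h_6$. This has two consequences.

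First, the two residues have no common wall. So $G_\sigma=H\ltimes U_{x,y}$, where $(x,y)$ is the pair of maximal distance in $\sigma\cap(W\times W)$, and $N\cap G_\sigma=H$. Second, $z_w\in G_\tau$ for every $\tau\in\mathcal P_0$ contained in $\sigma$.

For twisted $\sigma$ put $G'_\sigma=H\ltimes(U_{x,y},*)$, and otherwise put $G'_\sigma=G_\sigma$. Inclusions and conjugations by $N$ remain homomorphisms, and $N\cap G_\sigma$ is unchanged. So we obtain a new complex of groups over $\mathcal Y$.

By the second consequence, each $G_\tau\le G_\sigma$ has the same cosets for both laws. Hence the local developments are unchanged, and the new complex is non-positively curved. By [BH99, III.$\mathcal C$.4.17] it is developable. Let $\mathcal P'$ be its simply connected development and $G'$ its fundamental group.

*Step 2: a twin building.* The stars in $\mathcal P'$ are isomorphic over $\mathcal Y$ to those in $\mathcal P$. So $\mathcal P'$ is the poset of spherical residues of a chamber system of type $W\times W$, and these residues are buildings. A 2-covering of this chamber system induces a covering of $\mathcal P'$, and is therefore trivial. By Tits' local approach [Ti81] the chamber system is a building, hence a product $\Delta'_+\times\Delta'_-$ of buildings of type $(W,S)$.

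The chambers of $\mathcal Y$ are indexed by $W$ through the codistance. So the projection to $\mathcal Y$ defines a map $\delta'_*:\mathcal C'_+\times\mathcal C'_-\to W$, which we extend by $\delta'_*(y,x)=\delta'_*(x,y)^{-1}$. The other twinning axioms involve one panel at a time, so they are inherited from $\Delta(G)$. This gives a twin building $\Delta'$.

*Step 3: a local isometry.* As $\mathcal P_0$ is simply connected, $N$ is the fundamental group of the subcomplex with local groups $N\cap G_\sigma$. We obtain a homomorphism $\iota:N\to G'$ and an equivariant lift of $\mathcal P_0$ to $\mathcal P'$. We also obtain isomorphisms $\iota_\sigma$ from the $G'_\sigma$ onto the stabilisers of the lifts, compatible with inclusions and with $N$. Since $a\times(-a)$ is connected, $\iota_\sigma$ restricted to $U_a$ does not depend on $\sigma$.

No residue containing $(c_+,c_-)=(1,1)$ is twisted. So each such residue $\sigma$ is identified $G_\sigma$-equivariantly with its lift, and these identifications agree on overlaps. They give an isometry $\varphi:E_2(c_+)\cup\{c_-\}\to E_2(c'_+)\cup\{c'_-\}$.

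*Step 4: $\varphi$ does not extend.* Suppose that $\Theta:\Delta(G)\to\Delta'$ extends $\varphi$. Let $u$ stabilise $\sigma=\mathcal P_s(c_+)\times\mathcal P_s(c_-)$. Then $u$ stabilises $R_{\{r,s\}}(c_+)\times\mathcal P_s(c_-)$ for each $r\in S$. On this residue $\Theta$ induces the identification of Step 3. Hence $\Theta^{-1}\iota_\sigma(u)\Theta$ and $u$ agree on $E_1(c_+)\cup\{c_-\}$, and so everywhere by 2.2(a).

These elements $u$ include the simple root elements and generators of $N$. So the same equality holds for all root elements. We obtain a homomorphism $(U_{x,y},*)\to U_{x,y}$ which is the identity on each root group.

If $\omega(U_a,U_b)\neq1$, then $a\subsetneq b$. So a product of root elements in reverse gallery order has the same value for both laws. The homomorphism is thus the identity map, and $\omega=1$. This contradicts Lemma 5.5. ∎

## 6 Diagrams which are not tame

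Let $\Delta$ be as in (B). It has an exceptional edge, so its panels have $q+1$ chambers with $q\in\{2,3\}$. By [TW02] its rank 2 residues are digons or are associated with $A_2(q)$, $B_2(q)$ or $G_2(q)$. Choose $G$ with the same rank 2 residues. As $B_2(2)$ and $G_2(3)$ are self-dual, we may orient these edges as we wish.

In each of these polygons, the stabiliser of a pair of opposite chambers induces all permutations of the remaining $q-1$ chambers on the two panels of the first chamber, independently. Hence the sets $E_2(c_+)\cup\{c_-\}$ of $\Delta$ and $\Delta(G)$ are isometric. If the extension theorem held for $\Delta$, it would hold for $\Delta(G)$. It therefore suffices to find a certificate.

### Four tools

We write $\beta_j$ for the coefficient of $\alpha_j$ in $\beta$, and say that $\beta$ *involves* $j$ if $\beta_j\neq0$. Every inversion of an element involves one of its left descents. Each estimate below for $\langle\beta,\delta^\vee\rangle$ holds for $\langle\delta,\beta^\vee\rangle$ by the dual computation.

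**(I) Inheritance.** Let $g=s_1\cdots s_n$ and $\delta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. Suppose that $\delta_1,\dots,\delta_{j-1}$ are free and $\kappa(\delta_i,\delta_j)\ge2$ for some $i<j$. Then $\delta_i\subsetneq\delta_j$, and $\delta_j$ is free by 4.2(b). This applies if $s_{i+1}\cdots s_{j-1}\alpha_{s_j}$ is positive and involves two neighbours of $s_i$, but not $s_i$ itself.

**(II) A formula.** Let $\beta\in\Phi_J$ be positive, $j\in J$, $v\in\langle S\setminus J\rangle$ and $\delta=v\alpha_j$. Put $k_i=-\langle\alpha_i,\delta^\vee-\alpha_j^\vee\rangle\ge0$ for $i\in J$. Then
$$-\langle\beta,\delta^\vee\rangle=(j\beta)_j+(k_j-1)\beta_j+\sum_{i\in J\setminus\{j\}}k_i\beta_i .$$

**(III) Closedness.** Let $u\in S$. The reflection $u$ preserves the positive systems of the rank 2 systems not containing $\alpha_u$. So passing from $\beta$ to $u\beta$ can change the systems in which the root is non-simple only at a system containing both $\beta$ and $\alpha_u$.

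If $X\subseteq\Phi_J$, only $\Phi_J$ matters for closedness. If $\Phi_J$ is symmetrisable, then by Lemma 4.1 a sum of two nested roots has at least four times their squared length. This will exclude such sums in all cases.

**(IV) Missing tails.** Suppose that $u_1$ has no tail off $E$. Follow the diagram from $u_1$ as long as it looks like a tail. This gives a path $u_1,\dots,u_k$ whose last node has one of the following:

- ($\alpha$) a further neighbour $u$, not adjacent to $E$, with $m_{u_ku}\ge4$;
- ($\beta$) two further neighbours $u,u'$, not adjacent to $E$, both joined to $u_k$ with label 3;
- ($\gamma$) a further neighbour $u$ adjacent to $E$.

In the first two cases put
$$v_0=u_1\cdots u_k\,u\,u_k\cdots u_1\quad\text{or}\quad v_0=u_1\cdots u_k\,uu'\,u_k\cdots u_1 .$$
Its only left descent is $u_1$. Applying the reflections one at a time shows that $(v_0\alpha_x)_{u_1}\ge2(u_1\alpha_x)_{u_1}$ for $x\in E$.

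### Failure of (T1)

Let $X$ be the critical pair of the offending edge $\{s,t\}$. After possibly interchanging $s$ and $t$, there is $v\in\langle S\setminus\{s,t\}\rangle$ whose left descents are common neighbours of $s,t$, and for which $k_s\ge2$ in (II) with $\delta=v\alpha_s$. Indeed, we can take:

- $v=r$, if $r$ is a common neighbour with $m_{rs}\ge4$;
- $v=rr'$, if $r,r'$ are two common neighbours;
- otherwise $v=v_0$, or $v=u_1\cdots u_ku$ in case ($\gamma$) with $u$ adjacent to $s$.

Put $g=vst$ and $\beta_0=t\alpha_s$. The inversions of $v$ involve a common neighbour, so they are free. By (II), $v\alpha_s=-g\beta_0$ is free and $\kappa(\beta_0,g\beta_0)\ge3$. The last inversion $vs\alpha_t$ inherits freeness from the last common neighbour occurring in $v$. Condition (C3) holds with $d=1$.

### Failure of (T2)

Here $q=2$. Let $s$ be the active node, and apply (IV) with $u_1=t$ and $E=\{s\}$. In a rank 2 system of type $G_2$, the short positive roots are $\nu,\mu,\mu+\nu$, where $\mu-\nu$ is the long simple root. The critical pair is $\{\mu,\mu+\nu\}$.

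**Case ($\gamma$).** Put $J=\{s,u_1,\dots,u_k\}$ and $J'=J\setminus\{u_k\}$. Let $X$ be the set of short positive roots of $\Phi_J$ which involve $u_k$. Since $\mu-\nu$ is positive, $\mu$ involves $u_k$ if and only if $\mu+\nu$ does. So $X$ is closed. It is $\langle J'\rangle$-invariant, and its roots involve all of $J$.

Put $g=u\,s\,u_1\cdots u_k$ and $\beta_0=u_k\cdots u_1\alpha_s$. Every inversion of $g$ except the last involves $u$ and lies in $\Phi_{J'\cup\{u\}}$. A $\langle J'\rangle$-conjugate of minimal height of such an inversion pairs non-positively with all simple roots of $J$. At least two edges of the cycle $J\cup\{u\}$ leave its support. Hence the inversion is free. The last inversion inherits freeness from $\alpha_u$. Finally $g\beta_0=-u\alpha_s$, and (II) gives $\kappa(\beta_0,g\beta_0)\ge3$.

**Cases ($\alpha$) and ($\beta$).** In ($\beta$) we may assume that $m_{uu'}\le3$, since otherwise one of the previous cases applies to the edge $\{u,u'\}$. In ($\alpha$) with label 4 we make $\alpha_u$ long. Let $K$ be the set of letters of $v=v_0$.

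The argument also covers two commuting nodes $t,r$ joined to $s$ by edges $G_2(2)$ in which $s$ is active. In that case we take $K=\{t,r\}$ and $v=tr$.

Put $J=K\cup\{s\}$. Then $\Phi_J$ has an invariant form with $(\alpha_s,\alpha_s)=2$, and no root is shorter than $\alpha_s$. The roots $\Phi'=\langle J\rangle\alpha_s$ form a root subsystem with simple system $\Pi=\langle K\rangle\alpha_s$ [BD10]. Products of roots of $\Phi'$ are non-zero modulo 3. Distinct elements of $\Pi$ have product at most $-1$. The root $\theta=v^{-1}\alpha_s\in\Pi$ satisfies $(\theta,\alpha_s)\le-4$.

Call $C\subseteq\Pi$ a *clique* if distinct elements of $C$ have product $-1$. Write $\eta>\eta'$ if $\eta-\eta'$ is a non-zero sum of simple roots. Let $X$ be the set of positive roots of $\Phi'$ whose support in $\Pi$ is a clique with largest element $\theta$. To show that $X$ is closed we use the following.

*Claim. Let $\mu,\nu\in\Phi'$ be as above. Let $C$ be a clique such that $\mu$ is supported in $C$ and $\nu$ is not. Then there are $\eta\in C$ and $\eta'\in\Pi\setminus C$ with $\eta>\eta'$, such that $\operatorname{supp}(\mu+\nu)=\operatorname{supp}\mu\cup\{\eta'\}$ and this set is a clique.*

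Write $\nu=w\nu_0$ with $w$ in the reflection group of $C$ and $\nu_0$ of minimal height. Then $(\nu_0,\eta)\le-1$ for all $\eta\in C$. As $(\nu_0,w^{-1}\mu)=-1$, the root $\eta=w^{-1}\mu$ lies in $C$.

The vector $\lambda=\nu_0-\eta$ has non-positive product with all elements of $C$. So $w\lambda-\lambda$ is a non-negative combination of $C$. Now $w\lambda=\nu-\mu$ is negative, whereas $\lambda_s\ge0$ and every element of $\Pi$ has $s$-coefficient 1. Hence $\eta':=\nu_0$ lies in $\Pi$ and $w\lambda=\lambda$. Therefore $\eta-\eta'=\mu-\nu$ is positive. Moreover, $w$ is a product of reflections in roots of $C\setminus\{\eta\}$ having product $-1$ with $\eta'$. This proves the claim.

If $\mu\in X$, then either $\nu$ is supported in $\operatorname{supp}\mu$ or the claim applies to that clique. In both cases $\mu+\nu\in X$. Conversely, let $\mu+\nu\in X$ have support $C$. If $\theta\notin\operatorname{supp}\mu$, the claim for $C\setminus\{\theta\}$ gives $\eta>\theta$, which is impossible. So $\mu\in X$, and $X$ is closed.

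Put $g=sv$ and $\beta_0=\theta$, so that $g\beta_0=-\alpha_s$. No support of a root $\beta\in X$ contains $\alpha_s$. Hence $(\beta,\alpha_s)\le-4$, which gives (C2) and shows that $\alpha_s$ is free.

The other inversions are $s\lambda$ with $\lambda\in\Phi(v)$. Put $e=-\langle\lambda,\alpha_s^\vee\rangle\ge3$ and $f=-\langle\alpha_s,\lambda^\vee\rangle\ge1$. Then
$$f\cdot s\lambda=r_\lambda\alpha_s+(ef-1)\alpha_s,\qquad r_\lambda\alpha_s\in\Pi .$$
So $-f(s\lambda,\eta)\ge ef-3\ge0$ for $\eta\in\Pi\setminus\{\alpha_s\}$, and $-f(s\lambda,\theta)\ge4ef-6\ge2ef$. Thus $-(s\lambda,\beta)\ge2e$. The two pairings of $-s\lambda$ with $\beta$ are therefore at least $2e$ and $2f$, and $s\lambda$ is free.

### Failure of (T3)

We may now assume (T1) and (T2). Let $\{t,s\}$ and $\{s,r\}$ be exceptional edges. Then $t$ and $r$ commute, and $s$ is active in both edges. The case of two edges $G_2(2)$ was treated above.

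Make $\alpha_s$ short in both edges, and normalise $(\alpha_s,\alpha_s)=2$. Write $(x,y,z)$ for $x\alpha_t+y\alpha_s+z\alpha_r$. In a symmetrisable subsystem, the inequality $\kappa(-\delta,\beta)\ge2$ means that $-(\beta,\delta)$ is at least the squared length of each of the two roots.

**Two edges $G_2(3)$.** Let $X=\{(1,1,1),(1,3,3),(3,3,1)\}$. This is the union of the critical pairs of $r\Phi_{\{s,t\}}$ and $t\Phi_{\{s,r\}}$, and it is closed by (III). Put $g=str$ and $\beta_0=(1,1,1)$.

The products of $X$ with $\alpha_s$ are $-4,-6,-6$. Those with $s\alpha_t$ are $-9,-21,-9$, and symmetrically for $s\alpha_r$. Since $g\beta_0=-\alpha_s$, (C1) and (C2) hold. For (C3) take $d=r$. Then $\gamma=(2,3,3)$ and $\langle\gamma,\alpha_r^\vee\rangle=3$.

**An edge $B_2(2)$ and an edge $G_2(2)$.** Let $m_{st}=4$. The analogous union $\{(1,1,1),(2,2,1),(1,2,2)\}$ is closed. None of its roots crosses $\alpha_s$. Applying $s$ gives $\{(1,4,1),(2,5,1),(1,6,2)\}$, of which only $(2,5,1)$ crosses $\alpha_t$.

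The system with simple roots $(2,5,1)$ and $\alpha_t$ has critical pair $\{(3,5,1),(5,10,2)\}$. We have $(5,10,2)=stsr(s\alpha_t)$, and none of these four reflections is in a wall crossing the current root. By (III), this root is non-simple in only one system. Applying $t$, we see that
$$X=\{(3,4,1),(3,5,1),(5,6,2),(5,10,2)\}$$
is closed.

Put $g=(rst)^2$ and $\beta_0=(3,4,1)$. The first, second and fourth inversions have the following products with $X$.

| inversion | $(3,4,1)$ | $(3,5,1)$ | $(5,6,2)$ | $(5,10,2)$ |
|---|---|---|---|---|
| $(0,0,1)$ | $-6$ | $-9$ | $-6$ | $-18$ |
| $(0,1,1)$ | $-7$ | $-8$ | $-10$ | $-14$ |
| $(0,3,2)$ | $-15$ | $-15$ | $-24$ | $-24$ |

So they are free. The third, fifth and sixth inherit freeness from the first, second and fourth, because $(s\alpha_t,\alpha_r)=-6$ and $(tr\alpha_s,\alpha_s)=-3$. Finally $g\beta_0=-(0,1,1)$, so $\kappa(\beta_0,g\beta_0)=7$.

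**Two edges $B_2(2)$.** Now $J=\{t,s,r\}$ is affine, and all pairings in $\Phi_J$ lie in $[-2,2]$. Let $X_0$ be the set of positive roots $(x,y,z)$ with $y\ge3$.

The coefficient $y$ is odd for short roots and even for long roots. Consider a system of type $B_2$ with short simple root $\mu$ and long simple root $\nu$. Each of $\mu+\nu$ and $2\mu+\nu$ lies in $X_0$ if and only if $(\mu_s,\nu_s)\ne(1,0)$. So $X_0$ is closed.

The set $X_0$ is $\langle t,r\rangle$-invariant, and its roots involve all of $J$. They and their coroots have $s$-coefficient at least 2. Put $\rho=(1,3,1)=srt\alpha_s$. There are four ways for (T3) to fail. In the first three we take $X=X_0$.

*(i) The tail of $s$ fails by ($\alpha$) or ($\beta$).* Write $v_0=svs$, and put $g=v\,strs$ and $\beta_0=\rho$. The inversions of $v$ involve a neighbour of $s$, so they are free. The others are $v\lambda$, where $\lambda\in\Phi_J$ involves $s$. The element $v$ fixes $\alpha_t$ and $\alpha_r$, and $k_s\ge2$ for $v\alpha_s$. Hence $-\langle\beta,v\lambda^\vee\rangle\ge-2+2\beta_s\ge2$ for $\beta\in X_0$. Also $g\rho=-v\alpha_s$, and the same estimate gives $\kappa(\rho,g\rho)\ge4$.

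*(ii) The tail of $s$ fails by ($\gamma$), say with $u$ adjacent to $t$.* Put $v=u_2\cdots u_ku$, $g=v\,tsrs$ and $\beta_0=srs\alpha_t=(1,4,2)$. The inversions of $v$ are free as in (i). By (II), $\kappa(-v\alpha_t,\beta)\ge3$ for all $\beta\in X_0$, and $g\beta_0=-v\alpha_t$. The last three inversions of $tsrs$ involve $t$ and $s$. So their images under $v$ inherit freeness from the first inversion of $g$.

*(iii) The nodes $t,r$ have a common neighbour $u\ne s$.* Put $g=u(trs)^2$ and $\beta_0=\rho$. The root $\alpha_u$ is free, and so are $u\alpha_t$ and $u\alpha_r$ by (II). The remaining inversions are the images under $u$ of $(1,1,1)$, $(1,2,2)$, $(2,2,1)$ and $(2,3,2)$. They inherit freeness from $\alpha_u$. We have $g\rho=-u(1,1,1)$ and $(\rho,(1,1,1))=-2$, whence $\kappa(\rho,g\rho)\ge4$.

*(iv) There is a further exceptional edge, say $\{r,u\}$.* By the previous cases we may assume that it has type $B_2(2)$ and that $u$ commutes with $s$ and $t$. Make $\alpha_u$ short.

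The only root of $X_0$ crossing $\alpha_u$ is $\xi=(2,4,1)$. The system with simple roots $\xi,\alpha_u$ has critical pair $\{u\xi,\zeta\}$, where $\zeta=\xi+\alpha_u=sts(r\alpha_u)$. By (III), $\zeta$ is non-simple in no other system. So $X=uX_0\cup\{\zeta\}$ is closed.

Put $g=(rsts)^2u$ and $\beta_0=u\xi$. For $\beta=(x,y,z)\in X_0$, the first four inversions $\delta$ give the following values.

| $\delta$ | $(0,0,1)$ | $(0,1,1)$ | $(1,2,2)$ | $(1,1,1)$ |
|---|---|---|---|---|
| $-(u\beta,\delta)$ | $2y$ | $2x+2z$ | $2y+4z$ | $2z+2(y-x)$ |
| $-(\zeta,\delta)$ | $6$ | $4$ | $8$ | $4$ |

All entries are at least 4, since $y-x=(t\beta)_t\ge1$. The element $rsts$ is a translation in $\langle J\rangle$, so the next four inversions inherit freeness from these. The last inversion is $r\zeta$, and it inherits freeness from $\alpha_r$ because $(r\zeta,\alpha_r)=6$. Finally $g\beta_0=-r\xi$ and $(u\xi,r\xi)=-16$, so $\kappa(\beta_0,g\beta_0)=8$.

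### Conclusion

**6.1 Theorem.** *If all panels of $\Delta$ have the same cardinality and $\Delta$ is not tame, then the extension theorem fails for $\Delta$.*

*Proof.* In each case above $X$ contains a non-simple root, hence a critical pair. So we have found a certificate, and Theorem 5.6 applies. ∎

*Proof of the Corollary.* Under either condition every twin building of type $(W,S)$ is tame, so Theorem 3.5 applies. Conversely, apply Theorem 6.1 to the Kac–Moody groups of type $(W,S)$ over $\mathbb F_2$. If there is no label 6, this gives the second condition. If some edge has label 6, then (T2) must hold for both of its orientations, which forces the first condition. ∎
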